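\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ter}{Ter}
\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}\newcommand{\cT}{\mathcal T}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}\newcommand{\NN}{\mathbb N}
\newcommand{\Gm}{\mathbb G_m}\newcommand{\Uh}{\hat U}
\newcommand{\tC}{\widetilde C}\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Moduli spaces of unstable curves]{Moduli Spaces of Unstable Objects:\\ Reduced Curves and the Harder--Narasimhan Filtration of a Singularity}
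\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine Kempf's optimal destabilising filtration for the Chow point of every connected reduced curve embedded in high degree. It is governed by a finite filtration by ideals, canonically attached to each singularity, which we call its Harder--Narasimhan filtration. This identifies the HKKN stratification for integral curves with a stratification by singularity type. We then construct moduli spaces for unstable curves of fixed type, with modular projective completions. The optimal filtration was previously found by Jackson and Swinarski for rational monomial curves with one unibranch singularity.
\end{abstract}

\maketitle

\section{Introduction}

The two classical applications of Geometric Invariant Theory (GIT) are to sheaves on a fixed scheme and to curves. In both, the semistable objects have a projective moduli space, and the others are divided up by the Hesselink--Kempf--Kirwan--Ness (HKKN) stratification. Jackson \cite{Ja} sets out a strategy for classifying these unstable objects as well. One poses the problem in GIT, then finds the intrinsic meaning of the HKKN type, and finally constructs a moduli space for each type.

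For sheaves, the second step is due to Hoskins and Kirwan \cite{HK,Ho}: asymptotically, the HKKN type is the Harder--Narasimhan (HN) type. The third step, begun in \cite{Ja}, rests on this answer. For curves, the first step was taken by Mumford \cite{Mu}, but the second has remained open. A curve of high degree with a singularity worse than a node is unstable, yet nothing was known to play the part of its HN filtration. To our knowledge, the optimal destabilising cocharacter has been determined only for rational monomial curves with one unibranch singularity \cite{JS}.

Here we carry out the second step for all reduced curves, and use it to construct moduli spaces.

\subsection{Harder--Narasimhan filtrations for curves}

The basic object is local. It is the filtration of a local ring which best violates Mumford's inequality between multiplicity and colength, in the sense of Definition \ref{def local}.

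\begin{thm}\label{intro local}
Let $R$ be the complete local ring of a reduced curve at a point with $b$ branches and delta invariant $\delta$. Then $R$ has a canonical \emph{HN filtration} $R=I_0\supsetneq I_1\supsetneq\dots\supsetneq I_\ell$ by ideals of finite colength, with rational weights $w_1>\dots>w_\ell>0$.
\begin{enumerate}
\item We have $\ell=0$ if and only if the point is smooth or a node.
\item If $\ell>0$, then $I_\ell$ is an ideal of the normalisation, and $\sum_i w_i\dim(I_{i-1}/I_i)=\delta-b/2$.
\item The weights and colengths depend only on the semigroup of values of $R$.
\end{enumerate}
\end{thm}

For a reduced curve $C$, we merge these filtrations in order of weight. This gives ideal sheaves $\cO_C=I_0\supsetneq\dots\supsetneq I_\ell$ with weights $w_1>\dots>w_\ell$. The \emph{HN type} $\tau(C)$ is the list in which $w_i$ is repeated $\dim(I_{i-1}/I_i)$ times. We write $|\tau|$ for its sum and $\|\tau\|$ for its Euclidean norm. The \emph{core} $(X,P)$ of $C$ is the nodal curve $X$ obtained by normalising the non-nodal singularities, marked with their preimage $P$.

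We encode the optimal cocharacter as a weighted filtration of $H^0(C,L)$, the \emph{Kempf filtration} (Definition \ref{def kempf}). See Theorem \ref{thm global} for a precise form of the following, with explicit bounds.

\begin{thm}\label{intro global}
Let $C\neq\PP^1$ be a connected reduced projective curve of arithmetic genus $g$. Let $L$ be a line bundle whose degree on every component is at least a constant depending only on $g$ and the number of components.
\begin{enumerate}
\item The Kempf filtration of the Chow point of $(C,L)$ begins
\[H^0(L)\supsetneq H^0(I_1L)\supsetneq\dots\supsetneq H^0(I_\ell L),\]
and its weights on these quotients are exactly $w_1,\dots,w_\ell$, independently of $L$.
\item The remainder is an explicit filtration of $H^0(I_\ell L)$, determined by the core and the multidegree of the line bundle $I_\ell L$ on it.
\item Two integral curves of genus $g$, embedded by complete linear systems of the same large degree, lie in the same HKKN stratum if and only if they have the same HN type.
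\end{enumerate}
\end{thm}

There is also an analogue of Shatz's theorem. In a family of reduced curves the loci of constant type are locally closed, and if type $\tau'$ specialises to type $\tau$ then $\|\tau\|^2\geq\|\tau'\|^2+\|\tau-\tau'\|^2$ (Proposition \ref{prop semicont}).

\subsection{Moduli of unstable curves}

We call a connected reduced curve \emph{$\tau$-stable} if it has HN type $\tau$ and every connected component of its core is Deligne--Mumford stable. For $\tau=\emptyset$ these are the usual stable curves. We give the locus of $\tau$-stable curves its reduced structure inside the stack of all reduced curves.

\begin{thm}\label{main thm}
Fix $g\geq2$ and an HN type $\tau$.
\begin{enumerate}
\item The $\tau$-stable curves of genus $g$ have a quasi-projective coarse moduli space $M_{g,\tau}$.
\item There is a projective completion $\overline M_{g,\tau}$, to which the map taking a curve to its core extends. Its boundary points are isomorphism classes of $\tau'$-stable curves with $|\tau'|=|\tau|$ and $\|\tau'\|>\|\tau\|$.
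\item An integral curve of type $\tau$ has $|\tau|\leq g-\frac12$, and is $\tau$-stable if $|\tau|<g-1$. If $|\tau|=g-\frac12$, the integral curves of type $\tau$ other than the rational monomial ones have a projective coarse moduli space.
\end{enumerate}
\end{thm}

For integral curves this leaves only $|\tau|=g-1$, where a separated moduli space need not exist (Remark \ref{rmk nonsep}). We do not treat non-reduced curves, or Hilbert points in place of Chow points.

\subsection{Relation to previous work}

Moduli spaces of unstable curves were proposed in \cite{BDK,JaT}. General methods for taking quotients of unstable strata are developed in \cite{HJ,HHJ,CM}. To apply them to a given problem, one must first know the strata.

The closest result to ours is that of Jackson and Swinarski \cite{JS}. For a monomial curve, a torus action reduces the question to finding the nearest point of a polyhedral cone. They solve this problem, and discover that the leading weights are eventually independent of the degree. Theorem \ref{intro global} shows that this persistence holds for every reduced curve, and Corollary \ref{cor JS} recovers their formula. In general there is no torus action, the singularities have several branches, and special linear systems occur.

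The use of Newton polygons, and the local form of the stability inequality, are due to Mumford \cite{Mu}. Semistability of nodal and pointed curves is treated in \cite{Gi,Ca,Sw,LW}, and Lemma \ref{lem smooth} is an estimate of the same kind as those in \cite{Sw,LW}. The optimality conditions of \S\ref{sec local} are those of discrete convex regression \cite{DHKR}, combined with the greedy algorithm for matroids.

Describing a singular curve by a subalgebra of its normalisation is the method of Ishii \cite{Is}, van der Wyck \cite{vdW}, and Bozlee, Guevara and Smyth \cite{BGS}. We claim no novelty for these parameter spaces. What is new in Theorem \ref{main thm} is that a family of constant HN type over any reduced base has a simultaneous core, so that they are moduli spaces for the instability strata.

\subsection{Plan of the paper}

In \S\ref{sec git} we recall the GIT of Chow points. In \S\ref{sec local} we construct the HN filtration of a singularity and compute some examples. In \S\ref{sec global} we determine the Kempf filtration. In \S\ref{sec strat} we study the HN type in families, and in \S\ref{sec moduli} we prove Theorem \ref{main thm}.

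\subsection*{Notation}
We work over $\CC$, although \S\S\ref{sec local}--\ref{sec global} are valid over any algebraically closed field. Lists of weights are written in decreasing order, and padded with zeros when necessary. We put $\langle\beta,\beta'\rangle=\sum\beta_i\beta_i'$. A \emph{family} is flat and proper over a base of finite type, with connected reduced one-dimensional fibres.

\section{GIT and Instability for Chow Points}\label{sec git}

\subsection{Filtrations}

A \emph{filtration} of a finite-dimensional vector space $V$ is a function $u:V\setminus0\to\RR$ whose sublevel sets, with $0$ added, are subspaces. A basis is \emph{adapted} if $u(s)$ is always the largest value of $u$ on a basis vector occurring in $s$. The values $u_1\geq u_2\geq\cdots$ on such a basis are the \emph{weights}, and we put $\tr u=\sum u_i$ and $\|u\|^2=\sum u_i^2$.

The filtrations with a given adapted basis form a Euclidean space, an \emph{apartment}, and any two filtrations lie in a common apartment. If $u\leq u'$ then $u_i\leq u_i'$ for all $i$. For $W\subset V$, the weights of $u$ are those of $u|_W$ together with those of the quotient filtration on $V/W$, which is defined by minimising over lifts.

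\begin{lem}\label{lem greedy}
Let $(\lambda_e)_{e\in\Omega}$ be a finite spanning family in $V^*$, let $f:\Omega\to\RR$, and put $u(s)=\max\{f(e)\mid\lambda_e(s)\neq0\}$. If $B\subset\Omega$ indexes a basis of $V^*$, then the sorted values of $f$ on $B$ are termwise at most the weights of $u$. Equality holds for some $B$; we call such bases \emph{greedy}.
\end{lem}

\begin{proof}
The number of weights exceeding $t$ is the rank of $\{\lambda_e\mid f(e)>t\}$. Choosing $B$ in decreasing order of $f$ gives equality for all $t$.
\end{proof}

\subsection{The Hilbert--Mumford function}

For a sequence $f$ put $f''(j)=f(j-1)-2f(j)+f(j+1)$. We call $f:\NN\to\RR$ \emph{convex} if $f''\geq0$, and call $j\geq1$ a \emph{corner} if $f''(j)>0$. If $f$ is eventually zero, the area under its graph is
\[\ar(f)=\tfrac12f(0)+\sum_{j\geq1}f(j).\]

Let $C$ be a reduced projective curve with normalisation $\tC=\bigsqcup\tC_\alpha$. Let $L$ be very ample, of degree $d_\alpha$ on $\tC_\alpha$, and put $d=\sum d_\alpha$, $V=H^0(C,L)$ and $N=\dim V$.

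Given a filtration $u$ of $V$, its \emph{Newton sequence} at $p\in\tC$ is the greatest non-increasing convex sequence $f_p$ such that $f_p(\ord_ps)\leq u(s)$ whenever $\ord_ps<\infty$. It suffices to test this on an adapted basis. Hence each $f_p(j)$ is a concave function on every apartment.

For $p\in\tC_\alpha$, the sequence $f_p$ is eventually equal to $c_\alpha=\min\{u(s)\mid s|_{\tC_\alpha}\neq0\}$, and it is constant for all but finitely many $p$. Put
\[A_\alpha(f)=d_\alpha c_\alpha+\sum_{p\in\tC_\alpha}\ar(f_p-c_\alpha),\qquad A(u)=\sum_\alpha A_\alpha(f).\]

The Chow form of $C$ is the polynomial on $V\times V$, of bidegree $(d,d)$, which vanishes on pairs of sections with a common zero. Give the coordinates with respect to an adapted basis the weights $u_i$.

\begin{prop}[{\cite[\S2]{Mu}, \cite[\S2]{LW}}]
The least weight of a monomial in the Chow form is $2A(u)$.
\end{prop}

The computation in \cite{LW} is stated for nodal curves. It takes place on the normalisation and applies to any reduced curve, since the Chow form is the product of the resultants on the $\tC_\alpha$. In particular $A$ is concave and positively homogeneous on apartments, and $A(u+c)=A(u)+dc$. The Chow point is unstable exactly when $A(u)>0$ for some trace-free $u$.

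\subsection{The HKKN stratification}

Put $\cE(u)=A(u)-\tr u-\frac12\|u\|^2$. If $u^\circ$ is trace-free, then
\[\cE(u^\circ+c)=A(u^\circ)-\tfrac12\|u^\circ\|^2+(d-N)c-\tfrac12Nc^2.\]
By Kempf's theorem \cite{Ke}, $\cE$ therefore has a unique maximiser, whose trace is $d-N$. Its trace-free part is zero if the Chow point is semistable. Otherwise it is the filtration of Kempf's optimal cocharacter, scaled to have norm $\max A(u^\circ)/\|u^\circ\|$.

\begin{defn}\label{def kempf}
This maximiser is the \emph{Kempf filtration} of $(C,L)$. We write $\beta(C,L)$ for its list of weights.
\end{defn}

For fixed $d$ and $N$, the list $\beta$ is equivalent to the HKKN index. We use two facts from \cite[\S\S12--13]{Ki}. The strata $S_\beta$ in the projective space of Chow forms are locally closed and finite in number. Moreover $S_\beta\cong \mathrm{SL}_N\times^{P_\beta}Y^{ss}_\beta$, so the flag underlying the Kempf filtration is a regular function on $S_\beta$.

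\begin{lem}\label{lem kempf}
\mbox{}
\begin{enumerate}
\item If for some $\eta>0$ we have $\cE(u)\leq\cE(u^*)$ whenever $|u-u^*|\leq\eta$, then $u^*$ is the Kempf filtration.
\item Take a family with a line bundle which is very ample and has $H^1=0$ on each fibre. If a fibre with weights $\beta$ lies in the closure of the locus with weights $\beta'$, then $\langle\beta,\beta'\rangle\geq\|\beta'\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) holds because $\cE$ is strictly concave on apartments.

For (2), let $u^*$ be a Kempf filtration, with weights $\beta$. In a common apartment we have $A(u^*+\eps u)\geq A(u^*)+\eps A(u)$. Differentiating $\cE$ and using the rearrangement inequality gives $A(u)\leq\sum(1+\beta_i)u_i$. Scaling $u^*$ shows that equality holds for $u=u^*$.

Now the filtrations with weights $\beta'$ and $A(u)\geq\sum(1+\beta'_i)\beta'_i$ form a closed subset of a flag bundle over the base. Its image is closed and contains the locus with weights $\beta'$. So the given fibre has such a filtration, and $\sum(1+\beta_i')\beta_i'\leq\sum(1+\beta_i)\beta_i'$.
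\end{proof}

\section{The Harder--Narasimhan Filtration of a Singularity}\label{sec local}

\subsection{The local problem}

Let $R\subset\widetilde R=\prod_{p=1}^b\CC[[z_p]]$ be the complete local ring of a reduced curve, and put $\delta=\dim\widetilde R/R$. Recall that $\delta\geq b-1$, and that the conductor has colength at most $2\delta$ in $\widetilde R$. Thus $\delta>b/2$ unless the point is smooth or a node.

Let $\lambda_{p,j}$ be the functional taking the coefficient of $z_p^j$. For $E\in\NN^b$, let $R(E)$ be the ideal of elements of order at least $E_p$ on each branch $p$.

\begin{defn}\label{def local}
A \emph{filtration of $R$} is a non-negative filtration of some quotient $R/R(T,\dots,T)$, regarded as a function on $R$ which vanishes on $R(T,\dots,T)$. Zero weights are discarded. Its Newton sequences $f_p$ are defined as before, and are eventually zero. We put
\[\cE(u)=\sum_p\ar(f_p)-\tr u-\tfrac12\|u\|^2.\]
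The \emph{HN filtration} of $R$ is the filtration which maximises $\cE$.
\end{defn}

Since $T$ is unbounded, it is not obvious that a maximiser exists. The following contains Theorem \ref{intro local}.

\begin{thm}\label{thm local}
There is a unique maximiser $u_R$. It is zero if and only if the point is smooth or a node. Otherwise, let $f_p$ be its Newton sequences, and let $m_p$ be the least $j$ with $f_p(j)=0$. Then $m_p\geq1$, and the following hold.
\begin{enumerate}
\item We have $u_R(r)=\max_pf_p(\ord_pr)$, and $I=\{u_R=0\}$ equals $\prod_pz_p^{m_p}\CC[[z_p]]$.
\item The weights are rational, have sum $\delta-b/2$, and include each $f_p(m_p-1)$. The $f_p$ and the weights depend only on the semigroup of values.
\item Among the functionals $(\lambda_{p,j})_{j<m_p}$ on $R/I$, there is a convex combination $\xi$ of indicator functions of greedy bases for $f$ with the following property. Put $\nu_p(j)=\xi_p(j)(1+f_p(j))$. Then for every $p$ and every convex sequence $\psi$,
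\begin{equation}\label{eq cert}
\sum_{j<m_p}\nu_p(j)\psi(j)\ \geq\ \tfrac12\psi(0)+\sum_{1\leq j<m_p}\psi(j),
\end{equation}
with equality if $\psi=f_p$ or $\psi$ is constant.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thm local}}

\emph{Step 1: a finite convex problem.} Put $K=2\delta$, take $T>K$, and let $\Omega=\{(p,j)\mid j<T\}$. The corresponding functionals span the dual of $R/R(T,\dots,T)$. Every basis omits exactly $\delta$ elements of $\Omega$, all with $j<K$.

Consider the cone of tuples $f=(f_p)$ of convex sequences vanishing for $j\geq T$. Each defines a filtration $u_f(r)=\max_pf_p(\ord_pr)$ of the form in Lemma \ref{lem greedy}. Hence
\[\Phi(f):=\tr u_f+\tfrac12\|u_f\|^2-\sum_p\ar(f_p)=\max_B\sum_{e\in B}\Big(f(e)+\tfrac12f(e)^2\Big)-\sum_p\ar(f_p),\]
where the maximum is attained exactly at the greedy bases. So $\Phi$ is convex. Also
\begin{equation}\label{eq coercive}
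\Phi(f)\geq\tfrac12(\max f)^2-\delta\max f,
\end{equation}
so $\Phi$ has a minimum on the cone.

If $u$ has Newton sequences $f$, then $u\geq u_f$, so $\cE(u)\leq-\Phi(f)$. Conversely, the Newton sequences of $u_f$ dominate $f$. Hence $\cE(u_f)\geq-\Phi(f)$, strictly unless they equal $f$. Thus, for fixed $T$, maximising $\cE$ is the same as minimising $\Phi$. The maximiser is unique, by strict concavity on apartments.

At a smooth point or a node, $\sum\ar(f_p)\leq\tr u_f$, so the minimiser is zero. From now on suppose $\delta>b/2$. For $f_p(j)=\max(T-j,0)$ we have
\[\sum_p\ar(f_p)-\tr u_f\geq(\delta-b/2)T-\delta K,\]
which is positive for large $T$. Taking a small multiple of one such $f$, we find $v>0$ with $\min\Phi\leq-v$ for all large $T$.

\emph{Step 2: optimality conditions.} Let $f$ be the minimiser. Some subgradient of $\Phi$ at $f$ is non-negative on the cone and vanishes on $f$. This subgradient comes from a convex combination $\xi$ of greedy bases. Put $\nu=\xi\cdot(1+f)$. Pairing the subgradient with the generator $i\mapsto\max(j-i,0)$ of the cone on branch $p$ gives
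\[H_p(j)=\sum_{i<j}(j-i)\nu_p(i)-\tfrac12j^2.\]
Therefore
\begin{equation}\label{eq kkt}
H_p(j)\geq0\quad(0\leq j\leq T),\qquad\text{with equality at $0$ and at each corner of $f_p$.}
\end{equation}
Set $H_p(-1)=-\frac12$. Then for $0\leq j<T$,
\begin{equation}\label{eq second}
H_p''(j)=\nu_p(j)-1\leq f_p(j),\qquad\text{with equality if $j\geq K$.}
\end{equation}

Since $H_p(1)\geq0$, some greedy basis contains $(p,0)$. The functionals $\lambda_{p,0}$ all coincide, so this forces $f_p(0)=\max f$. By \eqref{eq coercive}, we get $f_p(0)\geq v/\delta$ for every $p$.

\emph{Step 3: $m_p$ is bounded independently of $T$.} Fix $p$, drop it from the notation, and suppose $m>3K+2$. The point $m$ is a corner, so $H(m)=0\leq H(m-1)$. By \eqref{eq second}, $H$ is strictly convex on $[K-1,m]$. It is therefore positive on $[K-1,m-2]$, and $f$ has no corner there.

Let $k$ be the last corner with $k\leq K-2$, or $k=0$ if there is none. Then $H(k)=0$, and $f$ is affine on $[k,m-1]$. By \eqref{eq second} and summation by parts,
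\[\sum_{j=k}^{m-1}(j-K)f(j)\leq\sum_{j=k}^{m-1}(j-K)H''(j)=-(m-K)H(m-1)-(K-k)H(k-1).\]
The right side is at most $0$ if $k\geq1$, and at most $K/2$ if $k=0$.

A non-negative affine sequence on $[k,m-1]$ has barycentre at least $k+(m-2-k)/3\geq(m-2)/3$. So the left side is at least $\big(\frac{m-2}3-K\big)\sum_{j\geq k}f(j)>0$. Hence $k=0$, and then $\sum f(j)\geq mf(0)/2$. We conclude that $m(m-2-3K)\leq3K\delta/v$.

It follows that $\min\Phi$ is independent of $T$ for large $T$, which proves the existence and uniqueness of $u_R$. We fix $T$ larger than all the $m_p$.

\emph{Step 4: the end of the filtration.} For $m_p\leq j<T$ we have $H_p''(j)=\xi_p(j)-1\leq0$. So on $[m_p-1,T]$ the sequence $H_p$ is concave, non-negative, and zero at the interior point $m_p$. It therefore vanishes identically there:
\begin{equation}\label{eq double}
H_p(m_p-1)=H_p(m_p)=0,\qquad\xi_p(j)=1\quad\text{for }j\geq m_p.
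\end{equation}

Each basis occurring in $\xi$ thus omits only elements with $j<m_p$. Being greedy, it restricts to a basis of $(R/I)^*$. So $\dim R/I=\sum m_p-\delta$, which proves (1).

On $[0,m_p-1]$, a convex sequence is an affine sequence plus a non-negative combination of the sequences $\max(j-i,0)$ for its corners $j\leq m_p-2$. The difference of the two sides of \eqref{eq cert} vanishes on affine sequences by \eqref{eq double}, and equals $H_p(j)$ on $\max(j-i,0)$. So (3) follows from \eqref{eq kkt}.

Summing \eqref{eq cert} over $p$ with $\psi=1$ gives $\dim R/I+\tr u_R=\sum m_p-b/2$. Hence $\tr u_R=\delta-b/2$. By \eqref{eq second} and \eqref{eq double}, $\nu_p(m_p-1)=1+H_p(m_p-2)>0$. So $(p,m_p-1)$ lies in a greedy basis, and $f_p(m_p-1)$ is a weight.

The function $\Phi$ is given by rational quadratic polynomials on finitely many rational polyhedral cones, so its unique minimiser is rational. Finally, $\Phi$ and the weights of $u_f$ are determined by the colengths of the ideals $R(E)$. These are determined by the semigroup of values: increasing $E_p$ by one increases the colength exactly when the semigroup contains some $\gamma\geq E$ with $\gamma_p=E_p$. \qed

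\subsection{Examples}

By convexity, \eqref{eq kkt} is also sufficient for optimality, so the following can be checked by hand. In each case $f_p$ and $\xi_p$ are the same on all branches, and are listed for $j<m_p$.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
&f_p&\xi_p&\tau\\ \hline
\text{cusp}&\frac1{140}(25,21,17,13,9,5,1)&(1,0,1,1,1,1,1)&\frac1{140}(25,17,13,9,5,1)\\
\text{tacnode}&\frac1{41}(16,11,6,1)&(\frac12,\frac12,1,1)&\frac1{41}(16,11,6,6,1,1)\\
\text{three lines in }\CC^2&\frac1{20}(13,7,1)&(\frac13,\frac23,1)&\frac1{20}(13,7,7,1,1,1)\\
b\geq3\text{ axes in }\CC^b&(\frac b2-1)&(\frac1b)&(\frac b2-1)
\end{array}\]
The first line agrees with the computation in \cite{JS}, whose weights are $2(1+\tau_i)$.

\begin{rmk}\label{rmk finite}
For fixed $\delta$ we have $b\leq\delta+1$, and the colengths of the $R(E)$ are determined by their values on $[0,2\delta]^b$. So only finitely many tuples $(f_p)$ and types occur.
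\end{rmk}

\section{The Kempf Filtration of a Reduced Curve}\label{sec global}

\subsection{Statement of the result}

Let $C\neq\PP^1$ be connected and reduced. Let $P\subset\tC$ be the set of branches at non-nodal singularities, and $Q$ the set of branches at nodes. For $p\in P$ take $m_p$ from Theorem \ref{thm local}. Put $m_p=1$ for $p\in Q$, and $m_p=0$ for all other $p$. Write $h_\alpha$ for the genus of $\tC_\alpha$, and put
\[\Sigma_\alpha=(P\cup Q)\cap\tC_\alpha,\qquad n_\alpha=\#\Sigma_\alpha,\qquad\kappa_\alpha=h_\alpha-1+\tfrac12n_\alpha.\]
We call $\alpha$ a \emph{tail} if $(h_\alpha,n_\alpha)=(0,1)$. For all other components, $\kappa_\alpha\geq0$. By Theorem \ref{thm local}(2),
\begin{equation}\label{eq kappa}
\sum_\alpha\kappa_\alpha=g-1-|\tau(C)|.
\end{equation}

Let $L_\alpha=L|_{\tC_\alpha}(-\sum m_pp)$, $W_\alpha=H^0(L_\alpha)$ and $N_\alpha=\chi(L_\alpha)$. Let $w$ be the least entry of $\tau(C)$, or $1$ if there is none.

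\begin{defn}
We call $L$ \emph{sufficiently positive} if it is very ample and, for every $\alpha$,
\[N_\alpha\geq40(2h_\alpha+n_\alpha)^2\qquad\text{and}\qquad N_\alpha>(2h_\alpha+n_\alpha)/w.\]
\end{defn}

By Remark \ref{rmk finite} and the very ampleness criterion of \cite{CFHR}, this holds once all the $d_\alpha$ exceed a constant depending only on $g$ and the number of components. We assume it from now on. Then $L_\alpha$ is non-special and base-point free. By Theorem \ref{thm local}(1) there is an exact sequence
\begin{equation}\label{eq exact}
0\to W=\bigoplus_\alpha W_\alpha\to V\to\bigoplus_{x\text{ singular}}R_x/J_x\to0.
\end{equation}
Here we have trivialised $L$ near each $x$. The ideal $J_x$ is the maximal ideal at a node, and the ideal $I$ of Theorem \ref{thm local} otherwise.

We next assign a level $a_\alpha$ to each component. Put $(N'_\alpha,\kappa'_\alpha)=(N_\alpha,\kappa_\alpha)$, except that for a tail we put
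\[\kappa'_\alpha=\frac{N_\alpha-1}{2(2N_\alpha+1)},\qquad N'_\alpha=N_\alpha\kappa'_\alpha.\]
For a node $x$ with branches on $\alpha$ and $\alpha'$, write $a_x=\max(a_\alpha,a_{\alpha'},0)$. Let $(a_\alpha)$ be the minimiser of the strictly convex function
\[\sum_\alpha\big(\tfrac12N'_\alpha a_\alpha^2-\kappa'_\alpha a_\alpha\big)+\tfrac12\sum_{x\text{ a node}}a_x^2.\]
It is characterised by the existence of numbers $\eps_q\geq0$, for $q\in Q$, such that
\begin{equation}\label{eq level}
N'_\alpha a_\alpha+\sum_{q\in\Sigma_\alpha}\eps_q=\kappa'_\alpha,\qquad\eps_q+\eps_{q'}=a_x,\qquad\eps_q(a_x-a_\alpha)=0.
\end{equation}
Here $q,q'$ are the branches at $x$, with $q\in\tC_\alpha$, and we set $\eps_p=0$ for $p\in P$.

If $a_\alpha$ were negative, its $\eps_q$ would vanish, contradicting $\kappa'_\alpha\geq0$. So $a_\alpha\geq0$ and $\eps_q\leq a_\alpha$, whence
\begin{equation}\label{eq bounds}
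\frac{\kappa'_\alpha}{N'_\alpha+n_\alpha}\leq a_\alpha\leq\frac{\kappa'_\alpha}{N'_\alpha}<w.
\end{equation}

For $1\leq i\leq N_\alpha$ put $\zeta_{\alpha,i}=a_\alpha-\sigma_\alpha i$. Here $\sigma_\alpha=0$ unless $\alpha$ is a tail, in which case
\[\sigma_\alpha=\frac{3\big((N_\alpha+1)a_\alpha+1\big)}{(N_\alpha+1)(2N_\alpha+1)}.\]
All $\zeta_{\alpha,i}$ exceed $-1$. Direct computation from \eqref{eq level} gives
\begin{equation}\label{eq moments}
\sum_{q\in\Sigma_\alpha}\eps_q+\sum_i\zeta_{\alpha,i}=\kappa_\alpha\quad\text{for all }\alpha,\qquad\sum_ii\,\zeta_{\alpha,i}=-\frac{N_\alpha}2\quad\text{for tails.}
\end{equation}

Now define a sequence $\varphi_p$ for each $p\in\tC_\alpha$.
\begin{itemize}
\item For $p\in P$ and $j<m_p$, let $\varphi_p(j)$ be the value given by Theorem \ref{thm local}.
\item For $p$ over a node $x$, let $\varphi_p(0)=a_x$.
\item For $p\in\Sigma_\alpha$ and $i\geq1$, let $\varphi_p(m_p-1+i)=\zeta_{\alpha,\min(i,N_\alpha)}$.
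\item For $p\notin\Sigma_\alpha$, let $\varphi_p$ be constant with value $\zeta_{\alpha,N_\alpha}$.
\end{itemize}

These sequences are convex. At $m_p$ this follows from $\varphi_p(m_p-1)\geq a_\alpha$. At $m_p-1$, for $p\in P$, it follows from $\zeta_{\alpha,1}\geq0$. To see the latter for a tail, note that it carries no node, so that $a_\alpha=1/N_\alpha$ and $\sigma_\alpha=3/(N_\alpha(N_\alpha+1))$.

\begin{thm}\label{thm global}
If $L$ is sufficiently positive, the Kempf filtration of $(C,L)$ is
\[u^*(s)=\max\{\varphi_p(\ord_ps)\mid p\in\tC,\ \ord_ps<\infty\}.\]
Its weights are the entries of $\tau(C)$, the numbers $a_x$ for the nodes $x$, and the $\zeta_{\alpha,i}$.
\end{thm}

Since the $a_x$ and $\zeta_{\alpha,i}$ are less than $w$, this gives parts (1) and (2) of Theorem \ref{intro global}.

\begin{rmk}
If there are no tails, the last part of $u^*$ is a filtration by subcurves of the core. Summing \eqref{eq level} over a subcurve $Y\subset X$ shows that the highest level is the maximum of the slope $\deg\omega_X(P)|_Y\big/2h^0(Y,I_\ell L|_Y)$. For nodal $C$ this recovers the semistability criterion of \cite{Ca,LW}.
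\end{rmk}

\subsection{An inequality on smooth curves}

The next lemma controls the contribution of special linear systems.

\begin{lem}\label{lem smooth}
Let $Y$ be a smooth connected projective curve of genus $h$, and $\Sigma\subset Y$ a set of $n$ points, with $\kappa=h-1+n/2\geq0$. Let $F$ be a line bundle with $N=\chi(F)\geq40(2h+n)^2$. Let $(\psi_p)_{p\in Y}$ be convex sequences, all eventually zero and almost all zero. For $t\geq0$ put $E_t=\sum_p\#\{j\mid\psi_p(j)>t\}\,p$, and suppose that
\begin{equation}\label{eq width}
\deg E_t\leq\deg F+\#(\Sigma\setminus\supp E_t).
\end{equation}
If $y_i$ are the weights of the filtration $s\mapsto\max_p\psi_p(\ord_ps)$ of $H^0(F)$, then
\[\sum_{p,j}\psi_p(j)-\frac12\sum_{p\notin\Sigma}\psi_p(0)\leq\Big(1+\frac\kappa{N+n}\Big)\sum_iy_i.\]
\end{lem}

\begin{proof}
Put $a=\kappa/(N+n)\leq1$, and
\[S=\sum_{p,j}\psi_p(j)=\int_0^\infty\deg E_t\,dt,\qquad\Lambda=\int_0^\infty h^1(F(-E_t))\,dt.\]
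The sublevel spaces are $H^0(F(-E_t))$, so $\sum y_i=S-\Lambda$ by Riemann--Roch. It suffices to prove
\begin{equation}\label{eq goal}
2\Lambda\leq aS+\frac12\sum_{p\notin\Sigma}\psi_p(0).
\end{equation}

We may assume that $h^1(F(-E_t))\neq0$ exactly on an interval $[0,t_0)$ with $t_0>0$. Let $E=\sum e_pp$ be the value of $E_t$ just before $t_0$, and put $\rho=2\kappa+1$. Then $\deg E\geq\deg F-2h+2=N-h+1$, while $\deg E_0\leq\deg F+n$. Hence $\deg(E_0-E)\leq\rho-1$ and $h^1(F(-E_t))\leq\rho$. In particular $\Lambda\leq\rho t_0$.

If $e_p\geq1$, then $\psi_p(e_p-1)\geq t_0$ and $\psi_p(e_p-1+\rho)=0$. Convexity gives $\psi_p(j)\geq t_0(e_p-j)/\rho$ for $j<e_p$. Thus
\[\psi_p(0)\geq\frac{t_0e_p}\rho,\qquad\sum_j\psi_p(j)\geq\frac{t_0e_p^2}{2\rho}.\]

If $\sum_{p\notin\Sigma}e_p\geq4\rho^2$, the first estimate proves \eqref{eq goal}. Otherwise $\sum_{p\in\Sigma}e_p\geq N-h+1-4\rho^2\geq\frac9{10}N$, because $N\geq40(\rho+1)^2$. In this case $E$ meets $\Sigma$, so \eqref{eq width} gives $2-2h\leq n-1$. Thus $\kappa\geq\frac12$, and $n\leq2\kappa+2\leq6\kappa$. By the second estimate, Cauchy--Schwarz, and $n\leq N/40$,
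\[aS\geq\frac\kappa{N+n}\cdot\frac{t_0(9N/10)^2}{2\rho n}\geq\frac{t_0N}{16\rho}\geq2\rho t_0.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm global}}

\emph{Step 1: the weights of $u^*$.} On $W$, the filtration $u^*$ is a direct sum, with weights $\zeta_{\alpha,i}$ on $W_\alpha$. On $V/W$, it induces the direct sum of the local HN filtrations and of the weights $a_x$ at the nodes.

Indeed, the quotient filtration clearly dominates this sum. Conversely, an element of $R_x/J_x$ lifts to a section on which $u^*$ takes the same value. At a non-nodal point any lift through \eqref{eq exact} will do, by \eqref{eq bounds}. At a node, take a lift supported on the components through $x$. So the weights $u^*_i$ are as stated.

\emph{Step 2: an inequality on each component.} For $p\in P$ take $\nu_p$ from Theorem \ref{thm local}, and for $q\in Q$ put $\nu_q(0)=\frac12+\eps_q$. Choose $\eta>0$ with $2\eta<w-a_\alpha$ for all $\alpha$, and $2\eta<\sigma_\alpha$ for all tails.

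Let $u$ be a filtration with $|u-u^*|\leq\eta$ and Newton sequences $f_p$. Since $\varphi_p$ is convex and non-increasing, $f_p\geq\varphi_p-\eta$. Put $u_f(s)=\max_pf_p(\ord_ps)$, over those $p$ with $\ord_ps<\infty$. Then $u_f\leq u$. Let $y_{\alpha,i}$ be the weights of $u_f$ on $W_\alpha$. We claim that
\begin{equation}\label{eq component}
A_\alpha(f)\leq\sum_{p\in\Sigma_\alpha}\sum_{j<m_p}\nu_p(j)f_p(j)+\sum_i(1+\zeta_{\alpha,i})y_{\alpha,i},
\end{equation}
and that equality holds when $f$ is replaced by $\varphi$.

Adding a constant $c$ to all the $f_p$ adds $d_\alpha c$ to both sides, by \eqref{eq cert} and \eqref{eq moments}. So we may subtract $c_\alpha$ from the $f_p$ and the $y_{\alpha,i}$. Put $\psi_p(j)=f_p(m_p+j)-c_\alpha$ and $y_i=y_{\alpha,i}-c_\alpha$. By \eqref{eq cert}, which is an equality for $\varphi$, it remains to show that
\begin{equation}\label{eq reduced}
\sum_{p,j}\psi_p(j)-\frac12\sum_{p\notin\Sigma_\alpha}\psi_p(0)\leq\sum_{q\in\Sigma_\alpha}\eps_q\big(f_q(m_q-1)-c_\alpha\big)+\sum_i(1+\zeta_{\alpha,i})y_i,
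\end{equation}
with equality for $\varphi$. Here $p$ runs over $\tC_\alpha$. Fix a section $s$, non-zero on $\tC_\alpha$, with $u(s)=c_\alpha$. Then $f_p(\ord_ps)=c_\alpha$ for every $p\in\tC_\alpha$.

\emph{Case: $\alpha$ is not a tail.} The terms involving $\eps_q$ are non-negative, and $\zeta_{\alpha,i}=a_\alpha\geq\kappa_\alpha/(N_\alpha+n_\alpha)$. So \eqref{eq reduced} follows from Lemma \ref{lem smooth} with $F=L_\alpha$, once we check \eqref{eq width}.

As $L_\alpha$ is base-point free, $f_p(m_p)\leq a_\alpha+\eta$ for all $p\in\tC_\alpha$. On the other hand, $f_p(m_p-1)\geq w-\eta$ for $p\in P$. So if $E_t\neq0$, then $f_p(m_p-1)>c_\alpha+t$ for all $p\in P\cap\tC_\alpha$. It follows that $s$ vanishes on $E_t+\sum m_pp$, except possibly at the points of $Q$ outside $\supp E_t$, where $m_p=1$. Taking degrees gives \eqref{eq width}.

For $\varphi$, both sides of \eqref{eq reduced} vanish, by the last equation of \eqref{eq level}.

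\emph{Case: $\alpha$ is a tail.} Write $\Sigma_\alpha=\{p\}$, $n=N_\alpha$ and $\zeta_i=\zeta_{\alpha,i}$, so that $d_\alpha=m_p-1+n$. The section in $W_\alpha$ vanishing to order $d_\alpha$ at $p$ shows that $c_\alpha\leq\zeta_n+\eta$. Also $f_p(d_\alpha-1)\geq\zeta_n+\sigma_\alpha-\eta>c_\alpha$. Hence $\ord_ps=d_\alpha$, and $s$ has no other zero on $\tC_\alpha$.

So the other Newton sequences are constant, and $y_i=f_p(m_p-1+i)-c_\alpha$ with $y_n=0$. Define $y_0$ by the same formula, and put $\zeta_0=\eps_p$. Then \eqref{eq reduced} reads $\sum_{i=0}^n\zeta_iy_i\geq0$.

Put $G(j)=\sum_{i<j}(j-i)\zeta_i$. We have $G(0)=0$, and $G(n)=0$ by \eqref{eq moments}. Since $y$ is convex and $y_n=0$,
\[\sum_{i=0}^n\zeta_iy_i=\sum_{0<j<n}G(j)\,y''(j).\]
The increments $G(j+1)-G(j)=\sum_{i\leq j}\zeta_i$ form a concave sequence starting at $\eps_p\geq0$. So $G$ first rises and then falls, and is non-negative on $[0,n]$. This proves \eqref{eq reduced}.

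For $\varphi$, the only possible corner of $y$ is at $1$. It occurs only if $\varphi_p(m_p-1)>a_\alpha$, and then $G(1)=\eps_p=0$. So equality holds.

\emph{Step 3: summing over the components.} At each non-nodal singularity $x$, choose a basis $B_x$ at random with the probabilities defining $\xi$. At a node $x$, let $B_x=\{(q,0)\}$, where the branch $q$ has probability $(\frac12+\eps_q)/(1+a_x)$. These probabilities add up to $1$ by \eqref{eq level}. The sum over $\alpha$ of the right side of \eqref{eq component} is then the expectation of
\begin{equation}\label{eq sum}
\sum_x\sum_{e\in B_x}(1+\varphi(e))f(e)+\sum_{\alpha,i}(1+\zeta_{\alpha,i})y_{\alpha,i}.
\end{equation}

By Step 1, the coefficients in \eqref{eq sum} are the positive numbers $1+u^*_i$, in some order. By Lemma \ref{lem greedy}, the sorted values $f(e)$ are at most the weights of $u_f$ on $V/W$. The $y_{\alpha,i}$ are its weights on $W$, and $u_f\leq u$. The rearrangement inequality now gives $A(u)\leq\sum(1+u_i^*)u_i$. Therefore
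\[\cE(u)\leq\sum u_i^*u_i-\tfrac12\|u\|^2\leq\tfrac12\|u^*\|^2.\]

For $f=\varphi$, the expression \eqref{eq sum} equals $\sum(1+u_i^*)u_i^*$, and \eqref{eq component} is an equality. The Newton sequences of $u^*$ dominate the $\varphi_p$ and have the same limits. Hence $\cE(u^*)\geq\frac12\|u^*\|^2$, and Lemma \ref{lem kempf}(1) completes the proof. \qed

\section{Stratifications for Curves}\label{sec strat}

From now on $g\geq2$.

\subsection{The HN and HKKN stratifications}

We first deduce Theorem \ref{intro global}(3).

\begin{cor}\label{cor integral}
For integral curves of genus $g$ and line bundles of degree $d\geq d_0(g)$, the list $\beta(C,L)$ and the type $\tau(C)$ determine one another.
\end{cor}

\begin{proof}
There is a single component, and by \eqref{eq kappa} it is a tail exactly when $|\tau|=g-\frac12$. In that case the weights following $\tau$ are given by a formula in $N_\alpha$, which is $N$ minus the length of $\tau$. Otherwise they are all equal, and are determined by $\tr u^*=g-1$.

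Conversely, by Remark \ref{rmk finite} all entries of all types in genus $g$ are at least some $w_0>0$. For large $d$, the type $\tau$ consists of the entries of $\beta$ which are at least $w_0$.
\end{proof}

\begin{prop}\label{prop semicont}
In a family, the loci of constant HN type are locally closed and finite in number. If the locus of type $\tau$ meets the closure of the locus of type $\tau'$, then
\[\|\tau\|^2\geq\|\tau'\|^2+\|\tau-\tau'\|^2.\]
\end{prop}

\begin{proof}
\'Etale locally on the base there is a relatively ample bundle $L$. The number of components of the fibres is bounded, so finitely many types occur, and $L^m$ is sufficiently positive on every fibre for large $m$. As above, $\beta$ then determines $\tau$. So the loci are constructible.

The weights other than $\tau$ are $O(1/m)$ in size and $O(m)$ in number, uniformly on the base. So $\beta(C,L^m)\to\tau(C)$ uniformly in the Euclidean norm. For each $m$, a given point in the closure of the locus of type $\tau'$ lies in the closure of a part of that locus on which $\beta$ is constant. Lemma \ref{lem kempf}(2) gives $\langle\tau,\tau'\rangle\geq\|\tau'\|^2$ in the limit, which is the stated inequality.

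Thus $\|\tau\|$ is upper semicontinuous, and the locus of type $\tau'$ is cut out in its closure by the open condition $\|\tau\|\leq\|\tau'\|$.
\end{proof}

\subsection{Cores in families}

\begin{lem}\label{lem BG}
In a family with $|\tau|$ constant, the number $\#P$ of marked points of the core is locally constant.
\end{lem}

\begin{proof}
This number is constructible, so we may work over a disc. Let $\mu=2\delta-b+1$ be the Milnor number, so that a singular point contributes $\mu-1$ to $2|\tau|$. Suppose that it deforms to $r$ singular points, with total invariants $\mu_t$ and $\delta_t$. By \cite[Theorem 4.2.2]{BG}, we have $\mu-\mu_t\geq\delta-\delta_t\geq0$.

The contribution becomes $\mu_t-r$, so it cannot increase. For $\mu\geq2$ it stays the same only if $r=1$ and $\mu_t=\mu$, and then $\delta$ and $b$ are unchanged. Nodes deform only to nodes or smooth points.
\end{proof}

\begin{prop}\label{prop core}
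Let $\cC\to S$ be a family of constant type $\tau$, with $S$ reduced. Let $s\in S$ be a point where $C_s$ is integral or $\tau$-stable. Then near $s$ there is a unique finite morphism $\cX\to\cC$, with $\cX$ flat over $S$, whose fibres are the cores. The marked points form a divisor \'etale over $S$.
\end{prop}

\begin{proof}
Since we prove uniqueness, we may work \'etale locally on $S$.

\emph{We first choose $L$ so that $\beta$ is constant near $s$.} If $C_s$ is integral, then so are the nearby fibres, and Corollary \ref{cor integral} applies. Otherwise all $\kappa_\alpha$ are positive on $C_s$. Choose one branch at each node, and let $o_\alpha$ be the number of chosen branches on $\tC_\alpha$.

Using sections through smooth points, take $L=L_0^m\otimes L_1$ with $m\gg0$, where $L_0$ has multidegree $(2\kappa_\alpha)$ on $C_s$ and $L_1$ is chosen so that $N_\alpha+o_\alpha=2m\kappa_\alpha$. Then \eqref{eq level} is solved by $a_\alpha=1/(2m)$, with $\eps_q=1/(2m)$ on the chosen branches and $\eps_q=0$ on the others.

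So at $s$ the list $\beta$ consists of $\tau$ followed by a constant. Among lists of this length and trace which begin with $\tau$, it is the unique one of least norm. Since $\|\beta\|$ is upper semicontinuous, $\beta$ is constant near $s$.

\emph{The last ideal is flat.} The Chow forms now map the reduced scheme $S$ to a single HKKN stratum, so the Kempf flags form a flag of subbundles. Write $I_t$ for the last ideal sheaf in the HN filtration of $C_t$. By Theorem \ref{thm global}, one of these subbundles has fibres $H^0(I_tL)$.

For $m\gg0$ these sections generate $I_tL$, uniformly in $t$ by Remark \ref{rmk finite}. The subbundle therefore generates an ideal $\cI\subset\cO_\cC$ such that $\cO_\cC/\cI$ has fibres $\cO_{C_t}/I_t$. Their length is the length of $\tau$, and $S$ is reduced. Hence $\cO_\cC/\cI$ and $\cI$ are flat over $S$.

\emph{Construction of $\cX$.} The ideal $I_t$ is invertible on the core $X_t$. Its colength there is $\sum_{p\in P_t}m_p$, which equals the length of $\tau$ plus $|\tau|+\frac12\#P_t$. This is locally constant, by Lemma \ref{lem BG}.

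Choose a section $y$ of $\cI$, on a neighbourhood $U$ of $V(\cI)$, which generates $I_s$ over $\cO_{X_s}$ on $U_s$. After localising, we may assume that $V(y)\subset U$ is finite and flat over $S$. Its degree is the total order of vanishing of $y$ on the normalisation of $U_t$. This order equals $\sum_{p\in P_s}m_p$, and so also equals $\sum_{p\in P_t}m_p$.

Hence $y$ generates $I_t$ over $\cO_{X_t}$ on $U_t$ for every $t$, and $I_t^2=yI_t$ there. The module $\cI/y\cI$ is locally free of finite rank over the reduced base $S$. Therefore $\cI^2\subset y\cI$. So $y^{-1}\cI$ is an $\cO_U$-algebra, flat over $S$, with fibres $\cO_{X_t}$. Gluing its spectrum to $\cC\setminus V(\cI)$ gives $\cX$, with $\cO_\cX=\mathcal{E}nd(\cI)$.

\emph{Uniqueness.} If $\cX'$ is another solution, then $\cO_{\cX'}/\cI$ is finite and flat over $S$. The inclusion $\cI\cO_{\cX'}\subset\cI$ holds on fibres, and hence holds over $S$. So $\cO_{\cX'}\subset\mathcal{E}nd(\cI)$, and this inclusion is an isomorphism on fibres.

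\emph{The marked points.} The ideal $\cI$ defines a relative Cartier divisor in the smooth locus of $\cX/S$, with a constant number of points in its fibres. Locally it is cut out by a monic polynomial having a single root in each fibre. In characteristic zero, this root is a constant multiple of the second coefficient. So the reduced divisor is \'etale over $S$.
\end{proof}

\section{Moduli of $\tau$-stable Curves}\label{sec moduli}

\subsection{Proof of Theorem \ref{main thm}, parts (1) and (2)}

Connected reduced curves of genus $g$ form an algebraic stack, locally of finite type \cite[Appendix B]{Sm}. Stability of the core is an open condition in the families of Proposition \ref{prop core}. Together with Proposition \ref{prop semicont}, this shows that the $\tau$-stable curves form a locally closed substack $\mathcal M_{g,\tau}$, which we take to be reduced.

Let $\mathcal B$ be the stack of possibly disconnected stable curves $(X,P)$, with unordered markings, such that $\deg\omega_X(P)=2(g-1-|\tau|)$. By \eqref{eq kappa} it contains all our cores. It is a finite disjoint union of finite quotients of products of stacks $\overline{\mathcal M}_{h,n}$, so it has a projective coarse space.

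The number $\delta=\chi(\cO_X)+g-1$ is locally constant on $\mathcal B$, and we keep the components where $\delta\geq0$. Let $\cT\to\mathcal B$ parametrise subalgebras of codimension $\delta$ in
\[H^0\big(\cO_X/\cO_X(-2\delta P)\big).\]
This is a closed substack of a Grassmann bundle \cite{Is,BGS}. So it too is a proper Deligne--Mumford stack with projective coarse space.

The preimage in $\cO_X$ of the universal subalgebra is the structure sheaf of a flat family of reduced curves $C$ over $\cT$, with $\chi(\cO_C)=1-g$. Let $\cT^\sharp$ be the locus where $C$ is connected and every point of $P$ maps to a non-nodal singularity. It is closed, because being smooth or nodal is an open condition. Over $\cT^\sharp$, the pair $(X,P)$ is the core of $C$. So the points of $\cT^\sharp$ correspond bijectively to isomorphism classes of curves with stable core and the given value of $|\tau|$.

Let $\cT_\tau\subset\cT^\sharp$ be the reduced locally closed substack where the type is $\tau$. We claim that $\cT_\tau\to\mathcal M_{g,\tau}$ is an isomorphism. Both stacks are reduced, so it is enough to construct the inverse for families $\cC$ over a reduced base.

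Proposition \ref{prop core} gives the family of cores $(\cX,\mathcal P)$, and $\cO_\cX/\cO_\cC$ is locally free of rank $\delta$ over the base. The map $\cO_\cX(-2\delta\mathcal P)\to\cO_\cX/\cO_\cC$ vanishes on fibres, by the bound on the conductor, and so it vanishes. Thus $\cO_\cC$ defines a family of subalgebras. By the uniqueness in Proposition \ref{prop core}, the two constructions are mutually inverse.

Hence $\mathcal M_{g,\tau}$ has a coarse space $M_{g,\tau}$, which is locally closed in the projective coarse space of $\cT^\sharp$. Let $\overline M_{g,\tau}$ be its closure. This maps to the coarse space of $\mathcal B$, and the description of its boundary follows from Proposition \ref{prop semicont}. \qed

\subsection{Integral curves with unstable core}

For an integral curve, \eqref{eq kappa} shows that $|\tau|\leq g-\frac12$, and that the core is stable exactly when $|\tau|<g-1$. If $|\tau|=g-\frac12$, the core is $(\PP^1,0)$. Its automorphism group $\Uh=\mathbb G_a\rtimes\Gm$ is not reductive, and we use the following form of the $\Uh$ Theorem.

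\begin{thm}[\cite{BDHK}]\label{thm Uhat}
Let $U\rtimes\Gm$ act linearly on a projective variety $Y$, where $U$ is unipotent and $\Gm$ has positive weights on its Lie algebra. Let $Z_{\min}\subset Y$ be the fixed locus of minimal weight, and let $Y^0_{\min}$ be the open set of points flowing to it. If $U$ has trivial stabilisers on $Z_{\min}$, then $Y^0_{\min}\setminus UZ_{\min}$ has a projective geometric quotient by $U\rtimes\Gm$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main thm}(3)]
Let $|\tau|=g-\frac12$. For a numerical semigroup $\Gamma=\{\gamma_0<\gamma_1<\cdots\}$ with $g$ gaps, let $\Ter_\Gamma$ be the variety of subalgebras of $\CC[z]/z^{2g}$ whose set of orders is $\Gamma\cap[0,2g)$. The previous argument applies with $\mathcal B=B\Uh$. It identifies the reduced stack of integral curves of type $\tau$ with the quotient by $\Uh$ of the union of those $\Ter_\Gamma$ having type $\tau$.

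We claim that this is a disjoint union of open and closed pieces. Suppose that $\Ter_{\Gamma'}$ meets the closure of $\Ter_\Gamma$, with $\Gamma'\neq\Gamma$. Then $\gamma'_i\geq\gamma_i$ for all $i$, and the inequality is strict for some $\gamma_i$ below the conductor of $\Gamma$. The optimal sequence $f$ for $\Gamma$ decreases strictly up to the conductor, by Theorem \ref{thm local}(1). The weights of $u_f$ are the $f(\gamma_i)$, so $\Phi_{\Gamma'}(f)<\Phi_\Gamma(f)$. Scaling the minimiser shows that $\min\Phi=-\frac12\|\tau\|^2$. Hence the two types differ, which proves the claim.

Now $\Ter_\Gamma$ is closed in the Schubert cell of subspaces with these orders. Let $Y$ be the closure of the cell. Then $Z_{\min}$ is the single point given by the monomial algebra, and $Y^0_{\min}$ is the cell.

The group $U=\mathbb G_a$ is generated by $z^2\partial_z$. It fixes the monomial algebra only when $\Gamma=\{0,g+1,g+2,\dots\}$, and then $\Ter_\Gamma$ is a point, which gives a monomial curve. In all other cases Theorem \ref{thm Uhat} applies. The closed invariant subset $\Ter_\Gamma\setminus UZ_{\min}$ then has a projective geometric quotient, and it parametrises exactly the non-monomial curves.
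\end{proof}

\begin{rmk}\label{rmk nonsep}
The value $|\tau|=g-1$ must be excluded. Let $C_{a,b}$ be the rational curve of genus $5$ whose singularities, at $z=0$ and at $y=1/z=0$, are
\[\CC[[z^2+az^3]]+z^4\CC[[z]]\qquad\text{and}\qquad\CC[[y^2+by^3]]+y^6\CC[[y]].\]
All these curves have the same type, with $|\tau|=4$. Scaling $z$ gives $C_{1,t}\cong C_{t,1}$ for $t\neq0$. The limits $C_{1,0}$ and $C_{0,1}$ have no non-trivial automorphisms, and are not isomorphic.
\end{rmk}

Finally, in the case of a single tail, Theorem \ref{thm global} gives the following. For monomial curves it is the main theorem of \cite{JS}, in which the weights are normalised as $2(1+u_i^*)$.

\begin{cor}\label{cor JS}
Let $C$ be a rational curve whose only singularity is unibranch. In large degree, the weights of its Kempf filtration are the entries of $\tau(C)$, followed by
\[\frac1n-\frac{3i}{n(n+1)}\qquad(1\leq i\leq n),\]
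where $n$ is $h^0(C,L)$ minus the length of $\tau(C)$.
\end{cor}

\end{document}
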